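# Nonlinear diffusion of fermions and bosons with energy-dependent transport coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear diffusion equation for the thermalization of fermions and bosons is linearized exactly for an arbitrary energy- and time-dependent diffusion coefficient, with the drift fixed by the temperature. Closed-form solutions follow for quarks and gluons, and the equilibration time is found to be independent of the statistics. A power-law density of states rules out any such substitution. In that case the number-conserving equation is proven to form a Bose–Einstein condensate within an explicitly bounded time, and to relax exponentially at a sharp rate given by a variational formula. This covers ultracold atoms in a box and the three-dimensional Kaniadakis–Quarati model, for which convergence had been proven only without a rate.

## Introduction

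The time that a quantum gas needs to forget a nonequilibrium initial state is of interest for partons in heavy-ion collisions [1] as well as for quenched atomic vapours [2]. Wolschin has treated both with a nonlinear diffusion equation in energy space [3], building on refs. [4–6]. For constant transport coefficients it is a Burgers equation, which the Hopf–Cole transformation [7] solves. The equilibration times given in ref. [3] are $4D/v^2$ for fermions and $4D/(9v^2)$ for bosons.

Energy-dependent coefficients have since been studied numerically [8], and recent analytical work on fermions is still confined to constant ones [9]. The closest exact result is that of Cañizo *et al.* [10], who linearized the radial two-dimensional boson equation, corresponding to $D\propto\epsilon$. A lattice analogue is Gärtner's transformation for exclusion processes with bond-dependent rates [11].

Condensation requires a nonconstant density of states, which enters ref. [3] only after the equation has been solved. A number-conserving version is the Kaniadakis–Quarati (KQ) model [12]. For this model, exponential saturation of the condensate was obtained by formal asymptotics [13], and condensation was studied numerically [14]. Toscani proved blow-up for large data [15]. K. Hopf proved finite-time condensation and convergence to equilibrium for isotropic data, without a rate [16]. The exponential estimates known to me, such as ref. [17], concern equilibria without a condensate.

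The aim here is to lift both restrictions. The equation of ref. [3] is first linearized for any diffusion coefficient and applied to quarks and gluons. The density of states is then included in the dynamics, and the exact relaxation rate of the condensate is derived for a class of models that contains the KQ equation.

## The model

With a density of states $g(\epsilon)$, the occupation numbers $n(\epsilon,t)$ obey

$$g\,\partial_t n=\partial_\epsilon\big\{g\,[D\,\partial_\epsilon n-v\,n(1+\sigma n)]\big\},\tag{1}$$

where $\sigma=+1$ for bosons and $\sigma=-1$ for fermions. The coefficients $g$, $D(\epsilon,t)$ and $v(\epsilon,t)$ are smooth, with $g,D>0$. For $g=1$ this is the equation of ref. [3].

The distributions $n_\mu=1/(e^{(\epsilon-\mu)/T}-\sigma)$ carry no flux exactly if $v=-D/T$. This relation is assumed at all times unless stated otherwise. Energies are measured in units of $T$, and primes denote $\partial_\epsilon$.

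**Result 1.** *Let $g=1$ and let $D(\epsilon,t)$ be arbitrary. The smooth solutions of eq. (1) are exactly the functions*

$$n=\sigma\,\partial_\epsilon\ln Z,\qquad \partial_tZ=D\,(Z''+Z'),\qquad Z>0 .\tag{2}$$

Any smooth $n$ can be written as $\sigma Z'/Z$, and then $n'+n+\sigma n^2=\sigma(Z''+Z')/Z$. Therefore

$$\partial_tn-[D(n'+n+\sigma n^2)]'=\sigma\left[\frac{\partial_tZ-D(Z''+Z')}{Z}\right]' .$$

The left side vanishes if and only if the last bracket depends on $t$ alone. Such a term is removed by a time-dependent normalization of $Z$, which proves the result.

This is the full reach of the method. For general $g$ and $v$, let $Q$ be the number of particles above the energy $\epsilon$. Then $Q'=-gn$ and

$$\partial_tQ=DQ''-(v+Dg'/g)\,Q'+\sigma vQ'^2/g .\tag{3}$$

*A substitution $Z=\Phi(\epsilon,t,Q)$ with $\Phi_Q\ne0$ turns eq. (3) into a linear second-order equation if and only if $\kappa=\sigma v/(gD)$ is constant.*

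To see this, insert $\Phi$ into $\partial_tZ=a_2Z''+a_1Z'+a_0Z+a_*$ and use that $Q,Q',Q''$ can be prescribed independently at a point. The terms with $Q''$ give $a_2=D$. Those with $Q'^2$ give $\Phi_{QQ}=\kappa\Phi_Q$, so that $\Phi_Q=\Lambda(\epsilon,t)e^{\kappa Q}$. Those with $Q'$ require $\Phi_{Q\epsilon}/\Phi_Q=\Lambda'/\Lambda+\kappa'Q$ to be independent of $Q$, so $\kappa'=0$. The remaining terms, differentiated with respect to $Q$ and divided by $\Phi_Q$, give $\partial_t\kappa=0$ in the same way. Conversely, $Z=e^{\kappa Q}$ works for constant $\kappa\neq0$, and eq. (3) is already linear for $\kappa=0$.

Now take $g=1$ on $\epsilon>0$, with $Z=e^{-\sigma Q}$. Conservation of the particle number $N$ becomes the linear condition $Z(0,t)=e^{-\sigma N}$. The singular bosonic boundary condition $Z(0,t)=0$ of refs. [3,6] is its limit $N=\infty$. In both cases the solution for an initial distribution $n_{\rm i}$ is

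$$Z=Z_\infty+\int_0^\infty G(\epsilon,x,t)\,[Z_{\rm i}(x)-Z_\infty(x)]\,dx,\tag{4}$$

$$Z_{\rm i}=\exp\Big(-\sigma\!\int_\epsilon^\infty\! n_{\rm i}\Big),\qquad Z_\infty=1-(1-e^{-\sigma N})\,e^{-\epsilon}.$$

Here $G$ is the Dirichlet Green's function of eq. (2), which is the same for fermions and bosons. The maximum principle keeps $Z$ positive for $\epsilon>0$. The function $Z_\infty$ yields $n_\mu$ with $e^\mu=\sigma(1-e^{-\sigma N})$.

**Result 2.** *Let $g=1$ and $D=D(\epsilon)$. Define $d(t)^2=\int_0^\infty(Z-Z_\infty)^2e^\epsilon D^{-1}d\epsilon$ and suppose that $d(0)<\infty$. Then $d(t)\le d(0)e^{-\lambda t}$ with*

$$\lambda=\inf_{\psi\in C_c^\infty(0,\infty)}\frac{\int(\psi'^2+\psi^2/4)\,d\epsilon}{\int\psi^2D^{-1}d\epsilon},\qquad \tfrac14\inf D\le\lambda\le\tfrac14\limsup_{\epsilon\to\infty}D .\tag{5}$$

*No larger rate holds for all initial distributions. Thus $\tau_{\rm eq}=1/\lambda$ depends neither on $\sigma$ nor on $N$.*

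The Dirichlet realization of $-D(\partial_\epsilon^2+\partial_\epsilon)$ is self-adjoint for the weight $e^\epsilon/D$. Its Rayleigh quotient at $W=e^{-\epsilon/2}\psi$ is the quotient in eq. (5), so the spectral theorem gives the decay. Interior parabolic estimates transfer it to $n-n_\mu$ on compact energy intervals.

For $Z_{\rm i}=Z_\infty+\eta W$ with small $\eta$, the distribution $n_{\rm i}$ is positive, and below one for fermions. Jensen's inequality gives $d(t)\ge d(0)e^{-\mathcal Rt}$, where $\mathcal R$ is the quotient of $\psi$. This proves optimality. The lower bound on $\lambda$ is immediate, and the upper one follows from broad test functions at large energies.

## Thermalization of quarks

An elementary Green's function exists for the family

$$D=D_0\,q^2,\qquad q=1+b\,e^{-\epsilon},\qquad b>-1,\tag{6}$$

whose infrared and ultraviolet values can be chosen independently. In the variable $e^{-\epsilon}$ it belongs to a known class of diffusions that are equivalent to the heat equation [18]. Put

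$$\xi=\ln\frac{e^\epsilon+b}{1+b},\qquad a=q\,e^{-\xi/2},\qquad u=D_0t .$$

From $\xi'=1/q$, $q'=1-q$ and $a'/a=1/(2q)-1$, one finds $D[(a\psi)''+(a\psi)']=D_0\,a\,(\psi_{\xi\xi}-\psi/4)$. Hence $\lambda=D_0/4$ for every $b$, and

$$G(\epsilon,x,t)=\frac{a(\epsilon)\,e^{-u/4}}{a(x)q(x)\sqrt{4\pi u}}\Big[e^{-(\xi-\xi_x)^2/4u}-e^{-(\xi+\xi_x)^2/4u}\Big],\tag{7}$$

where $\xi_x=\xi(x)$.

For quarks that initially fill all levels up to $\epsilon_{\rm f}$, one has $Z_{\rm i}=\max(1,e^{\epsilon_{\rm f}-\epsilon})$ and $Z_{\rm i}''+Z_{\rm i}'=\delta(\epsilon-\epsilon_{\rm f})$. Duhamel's formula gives $Z=Z_{\rm i}+D(\epsilon_{\rm f})\int_0^tG(\epsilon,\epsilon_{\rm f},t')\,dt'$. With eq. (7) and $\xi_{\rm f}=\xi(\epsilon_{\rm f})$, this becomes

$$Z=Z_{\rm i}+q\,e^{(\xi_{\rm f}-\xi)/2}\,\big[E(|\xi-\xi_{\rm f}|)-E(\xi+\xi_{\rm f})\big],\tag{8}$$

$$E(y)=\tfrac12\Big[e^{-y/2}\,{\rm erfc}\,\frac{y-u}{2\sqrt u}-e^{y/2}\,{\rm erfc}\,\frac{y+u}{2\sqrt u}\Big].$$

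The time integral is checked from $E|_{u=0}=0$ and $\partial_uE=(4\pi u)^{-1/2}e^{-u/4-y^2/4u}$.

The distribution $n=-Z'/Z$ is thus given in closed form for energy-dependent coefficients, with the particle number conserved on $\epsilon>0$. Since $E\to e^{-y/2}$ at late times, it tends to the Fermi–Dirac distribution with $e^\mu=e^{\epsilon_{\rm f}}-1$.

## Thermalization of massless gluons

As in ref. [3], let the gluons have a constant occupation $n_{\rm i}^0$ up to the saturation momentum $p_{\rm s}$, and impose the singular boundary condition. Then $Z_\infty=1-e^{-\epsilon}$. The initial function is $Z_{\rm i}=e^{-n^0_{\rm i}(p_{\rm s}-\epsilon)}$ below $p_{\rm s}$ and $Z_{\rm i}=1$ above. For the family (6),

$$\frac{Z_{\rm i}-Z_\infty}{a}=\frac{e^{-\xi/2}}{1+b}\,\big[1+e^\epsilon(Z_{\rm i}-1)\big],\qquad e^\epsilon=(1+b)e^\xi-b .$$

For integer $n_{\rm i}^0$ this is piecewise a finite sum of exponentials in $\xi$. Equations (4) and (7) then give $Z$ as a finite sum of error functions.

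The late-time behaviour settles the bosonic equilibration time for constant coefficients, $b=0$. At large $u$ the bracket in eq. (7) is asymptotic to $\epsilon x/u$ and bounded by it. Since $e^{x/2}(Z_{\rm i}-Z_\infty)$ decays exponentially, dominated convergence applies to $Z$ and likewise to $Z'$. The result is

$$n-n_0\simeq\frac{c\;e^{-Dt/4}}{4\sqrt\pi\,(Dt)^{3/2}}\;\frac{d}{d\epsilon}\frac{\epsilon}{\sinh(\epsilon/2)},\tag{9}$$

$$c=4-\int_0^{p_{\rm s}}x\,e^{x/2}(1-Z_{\rm i})\,dx>(4-2p_{\rm s})\,e^{p_{\rm s}/2},$$

where $n_0=1/(e^\epsilon-1)$.

The derivative in eq. (9) has no zero for $\epsilon>0$, and $c>0$ for the value $p_{\rm s}=5/3$ of ref. [3]. At every momentum, including $p_{\rm s}$, the time constant is therefore $4T^2/D=4D/v^2$. With the gluon coefficients of ref. [3] this is $1.2$ fm/$c$. The value $4D/(9v^2)=0.13$ fm/$c$ may describe the early smoothing of the edge, but it does not govern the final approach to equilibrium.

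## Thermalization of ultracold atoms

Let now $\sigma=1$ and $g=\epsilon^s$, with the prefactor absorbed in the particle number. A three-dimensional box has $s=1/2$, and massless gluons have $s=2$. Assume that $D=D(\epsilon)$ and

$$D\asymp\epsilon^\alpha\ \ (\epsilon\le1),\qquad D\asymp\epsilon^\gamma\ \ (\epsilon\ge1),\qquad s>0,\quad 0\le\alpha\le2-s,\quad0\le\gamma\le1,\tag{10}$$

where $\asymp$ means equality up to factors bounded above and below. The KQ equation $\partial_tf=\nabla\cdot[\nabla f+\mathbf p\,f(1+f)]$ for isotropic $f$ is the case $s=1/2$, $D=2\epsilon$, with $\epsilon=\mathbf p^2/2$.

Equation (3) now reads

$$\partial_tQ=\mathcal F[Q]\equiv D\,[Q''+(1-s/\epsilon)Q'-Q'^2/g].\tag{11}$$

It cannot be linearized as above, but it obeys a comparison principle, a tool used for related problems in refs. [16,19]. Its stationary solutions include $Q_\mu=\int_\epsilon^\infty gn_\mu$ on $\epsilon>\max(\mu,0)$. The critical particle number is $N_*=Q_0(0)=\Gamma(s+1)\zeta(s+1)$.

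Let $n_{\rm i}\ge0$ be locally bounded on $(0,\infty)$, with $n_{\rm i}=O(e^{-\epsilon})$ at large energies. Put $Q_{\rm i}=\int_\epsilon^\infty gn_{\rm i}$ and assume $N_*<N=Q_{\rm i}(0)<\infty$. This includes the truncated distributions produced by a quench, if they are supercritical.

The condensate is defined through a system with energies in $[\delta,R]$ and no flux at either end. Let $Q^{\delta,R}$ solve eq. (11) with the values $N$ at $\delta$ and $0$ at $R$, starting from

$$\max\{N(2-\epsilon/\delta),\;Q_{\rm i}(\epsilon)-Q_{\rm i}(R)\}.$$

This moves the particles outside $[\delta,R]$ into $[\delta,2\delta]$. Then set

$$Q=\lim_{\delta\to0}\lim_{R\to\infty}Q^{\delta,R},\qquad N_{\rm c}(t)=N-Q(0^+,t).\tag{12}$$

With $\rho=g\,n_0(1+n_0)$, define

$$\lambda=\inf_\varphi\frac{\int_0^\infty\varphi'^2\rho^{-1}d\epsilon}{\int_0^\infty\varphi^2(D\rho)^{-1}d\epsilon}.\tag{13}$$

The infimum runs over absolutely continuous functions on $[0,\infty)$ with bounded support, and $\varphi(0)$ is free. For $\nu>0$ let $\phi_\nu$ solve

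$$\phi_\nu(0)=1,\qquad\phi_\nu'=-\rho h_\nu,\qquad h_\nu=\nu\int_0^\epsilon\frac{\phi_\nu}{D\rho}\,dx,\tag{14}$$

and write $\phi=\phi_\lambda$.

**Result 3.** *Under these assumptions $\lambda>0$, and $\phi$ is positive and decreases to zero. The limit (12) exists and solves eq. (11) for $\epsilon,t>0$, with $n\ge0$ and initial value $Q_{\rm i}$. The constant $A=\sup_\epsilon(Q_{\rm i}-Q_0)/\phi$ is finite, and:*

*(a) For some constant $C$ and all $\epsilon,t>0$,*

$$-Ce^{-\lambda t}\phi\le Q-Q_0\le Ae^{-\lambda t}\phi .\tag{15}$$

*In particular $N_{\rm c}(t)=N-N_*+O(e^{-\lambda t})$.*

*(b) A condensate is present at all times*

$$t>\frac1\lambda\ln\frac{A}{N-N_*}.\tag{16}$$

*If $n_{\rm i}$ is bounded, $N_{\rm c}$ vanishes during an initial time interval.*

*(c) The rate is sharp. If $Q_{\rm i}>Q_0$ on $[0,\infty)$, then $-t^{-1}\ln[N-N_*-N_{\rm c}(t)]\to\lambda$.*

The proof has six steps. Throughout,

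$$\omega=-\rho'/\rho=\coth(\epsilon/2)-s/\epsilon,\qquad L=D(\partial_\epsilon^2+\omega\,\partial_\epsilon).$$

Equation (14) implies $L\phi_\nu=-\nu\phi_\nu$, and a direct expansion gives

$$\mathcal F[Q_\mu+w]=Lw+2D(n_\mu-n_0)\,w'-Dw'^2/g .\tag{17}$$

*Step 1: the slowest mode.* By eq. (10), the function $I=\rho\int_0^\epsilon(D\rho)^{-1}$ satisfies $I\asymp\epsilon^{1-\alpha}$ for $\epsilon\le1$ and $I\asymp1/D$ for $\epsilon\ge1$. It is integrable at zero because $\alpha<2$. The Volterra equation (14) therefore has a unique solution.

The weighted Hardy inequality [20] states that $1/(4M)\le\lambda\le1/M$, where

$$M=\sup_{y>0}\int_0^y(D\rho)^{-1}d\epsilon\,\int_y^\infty\rho\,d\epsilon .$$

For $y\le1$ the two factors are $O(y)$ and $O(1/y)$. For $y\ge1$ their product is $O(y^{-\gamma})$. Hence $\lambda>0$.

Suppose that $\phi$ had a first zero. An integration by parts shows that $\phi$, cut off at this zero, would attain the infimum (13). A minimizer solves $L\varphi=-\lambda\varphi$ weakly and is continuously differentiable, whereas $\phi'<0$ at the zero. Thus $\phi>0$, and eq. (14) gives $0<-\phi'\le\lambda I$.

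For a smooth function $r$ with $r/\rho\to0$ at the origin, integration by parts also gives Jacobi's identity

$$\int\frac{\varphi'^2}{\rho}=\int\frac{(\varphi'+r\varphi)^2+V\varphi^2}{\rho},\qquad V=r'+\omega r-r^2 .\tag{18}$$

If $\phi_\nu$ is positive, the choice $r=-\phi_\nu'/\phi_\nu$ gives $V=\nu/D$ and hence $\nu\le\lambda$. So $\phi_\nu$ has a zero whenever $\nu>\lambda$.

Three further properties are needed:

$$\phi\to0,\qquad Q_0/\phi\to0\quad(\epsilon\to\infty),\qquad K\equiv\sup_\epsilon\frac{D\phi'^2}{g\,\phi}<\infty .\tag{19}$$

For the first, a positive limit of $\phi$ would imply $-\phi'\ge{\rm const}/D$ at large energies. This is impossible because $1/D$ is not integrable there.

For the second, $h=h_\lambda$ is increasing and $\rho\ge gn_0$, so $\phi=\int_\epsilon^\infty\rho h\ge hQ_0$. Since $Q_0\asymp\rho$ for $\epsilon\ge1$, it follows that $h'/h\ge{\rm const}/D$, and $h\to\infty$. This also shows that $A<\infty$.

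For the third, $D\phi'^2/g=O(\epsilon^{2-s-\alpha})$ near zero. For $\epsilon\ge2$ one has $\omega<3/2$, so $r=-\phi'/\phi$ obeys $r'\ge r(r-3/2)$. If $r$ exceeded $3/2$ there, it would diverge at a finite energy, contradicting $\phi>0$. As $D|\phi'|\le\lambda DI$ is bounded for $\epsilon\ge2$, so is $D|\phi'|\,r/g$.

*Step 2: the limit.* On $[\delta,R]$, eq. (11) is uniformly parabolic with quadratic growth in $Q'$, and the data are Lipschitz. Such a problem has a solution that is continuous up to the boundary and smooth inside, with interior derivatives bounded in terms of $\sup|Q|$ [21].

A subsolution $\underline Q$ stays below a supersolution $\overline Q$ if it does so initially and at both ends. Indeed, at a positive interior maximum of $\underline Q-\overline Q-\eta t$ with $\eta>0$, the first derivatives agree and the nonlinear terms cancel, which gives the usual contradiction.

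Comparison shows that $0\le Q^{\delta,R}\le N$, and that $Q^{\delta,R}$ increases with both $\delta$ and $R$. The limits (12) therefore exist, and they solve eq. (11) by the interior estimates. The initial value is attained at each $\epsilon_0>0$, uniformly for small $\delta$ and large $R$. This follows from the barriers $Q_{\rm i}(\epsilon_0)\pm[\eta+C_1(\epsilon-\epsilon_0)^2+C_2t]$ on $[\epsilon_0/2,2\epsilon_0]$, with $C_1$ and then $C_2$ large.

To show that $n\ge0$, suppose that $Q^{\delta,R}(y,t)-Q^{\delta,R}(x,t)-\eta t$ has a positive maximum over $x\le y$ and a bounded time interval. The data force $\delta<x<y<R$ and $t>0$. At the maximum both first derivatives vanish, and the second derivatives are $\le0$ at $y$ and $\ge0$ at $x$. The time derivative of the expression is then at most $-\eta$, a contradiction.

*Step 3: upper bound.* Take a positive chemical potential $\mu>2\delta$, and put $\overline Q=Q_\mu+Ae^{-\lambda t}\phi$ on $(\mu,R]$. Since $n_\mu>n_0$ and $\phi'<0$, eq. (17) shows that $\overline Q$ is a supersolution. It diverges as $\epsilon\downarrow\mu$, is positive at $R$, and initially exceeds $Q_0+A\phi\ge Q_{\rm i}$. Thus $Q^{\delta,R}\le\overline Q$.

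Letting $R\to\infty$, $\delta\to0$ and finally $\mu\to0$ gives the right half of eq. (15). At $\epsilon\downarrow0$ it reads $N_{\rm c}\ge N-N_*-Ae^{-\lambda t}$, which proves eq. (16).

*Step 4: lower bound.* For $0<\theta<1$ one has $\mathcal F[\theta Q_0]=\theta(1-\theta)\,gD\,n_0^2$. Because $s+\alpha\le2$, this is at least some $J>0$ on any given interval $(0,R_0]$. With $t_1=N_*/J$, the function

$$\theta\,[Q_0-Q_0(R_0)]-J\,(t_1-t)$$

is a subsolution on $[\delta,R_0]\times[0,t_1]$. It is nonpositive at $t=0$ and at $R_0$, and it never exceeds $N$. Comparison, together with $Q^{\delta,R}\ge0$, yields

$$Q_0-Q^{\delta,R}(\cdot,t_1)\le\min\{Q_0,\;(1-\theta)N_*+Q_0(R_0)\}$$

on all of $[\delta,R]$. Since $Q_0/\phi\to0$, one can fix $\theta$ near one and $R_0$ large, independently of $\delta$ and $R$, so that the right side is at most $\lambda\phi/(2K)$.

For $t\ge t_1$ let

$$B(t)=\frac{\lambda/K}{1+e^{\lambda(t-t_1)}},\qquad\text{so that}\qquad \dot B=-\lambda B+KB^2 .$$

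Equations (17) and (19) give $\mathcal F[Q_0-B\phi]\ge(\lambda B-KB^2)\phi=-\dot B\phi$. Hence $Q_0-B\phi-Q_0(R)$ is a subsolution. It lies below $Q^{\delta,R}$ at $t_1$ and at both ends. In the limit, $Q\ge Q_0-B\phi$ for $t\ge t_1$. For earlier times it suffices that $Q\ge0$ and that $Q_0/\phi$ is bounded. This completes (a).

*Step 5: delayed onset.* If $n_{\rm i}$ is bounded, choose $\mu<0$ and $\epsilon_0>0$ such that $n_\mu>n_{\rm i}$ on $[0,\epsilon_0]$. The stationary solution $P=N-\int_0^\epsilon gn_\mu$ satisfies $P\le Q_{\rm i}$ there, strictly at $\epsilon_0$.

By Step 2, $P(\epsilon_0)\le Q^{\delta,R}(\epsilon_0,t)$ up to a time $t_0>0$ that is independent of small $\delta$ and large $R$. Comparison gives $Q^{\delta,R}\ge P-Q_{\rm i}(R)$ on $[\delta,\epsilon_0]$ until $t_0$. Therefore $Q(0^+,t)=N$ for $t\le t_0$, which completes (b).

*Step 6: sharpness.* Let $\nu>\lambda$ and $m>1$, and let $R_\nu$ be the first zero of $\phi_\nu$. On $(0,R_\nu)$ put $w=\eta\,e^{-m^2\nu t}\phi_\nu^m$ and $r=-\phi_\nu'/\phi_\nu$. Then

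$$\mathcal F[Q_0+w]-\partial_tw=w\,\big[m(m-1)(\nu+Dr^2)-m^2w\,Dr^2/g\big].$$

On $(0,R_\nu/2]$ the ratio $Dr^2/g$ is bounded, as in Step 1. On the rest of the interval $1/g$ is bounded. The bracket is therefore positive for small $\eta$.

If $Q_{\rm i}>Q_0$, comparison first gives $Q^{\delta,R}\ge Q_0-Q_{\rm i}(R)$. For $\eta\le\min_{[0,R_\nu]}(Q_{\rm i}-Q_0)$ it then gives $Q^{\delta,R}\ge Q_0+w-Q_{\rm i}(R)$ on $[\delta,R_\nu]$. Thus $N-N_*-N_{\rm c}\ge\eta\,e^{-m^2\nu t}$. Letting $m\downarrow1$ and $\nu\downarrow\lambda$, and using (a), proves (c). ∎

For the KQ model, the solution (12) coincides with that of ref. [16] for data admissible in both. The approximations used there are bounded, conserve $N$, and replace $n^2$ by a smaller function. Their cumulative distributions are therefore supersolutions of eq. (11), and after adding any $\eta>0$ they dominate $Q^{\delta,R}$ for small $\delta$ on bounded time intervals.

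Conversely, their limit solves eq. (11), does not exceed $N$, and vanishes at infinity uniformly on bounded time intervals. After subtracting $\eta$ it lies below $Q^{\delta,R}$ for large $R$. The two limits thus agree, and Result 3 supplies the rate for the convergence theorem of ref. [16] when $n_{\rm i}=O(e^{-\epsilon})$.

The rate can be bracketed analytically. Let $\ell=\coth(\epsilon/2)-2/\epsilon$. This is a concave Langevin function with $1-2/\epsilon<\ell\le\epsilon/6$ and $\ell'=(1-\ell^2)/2-2\ell/\epsilon$. For $r=k+\ell/2$, eq. (18) has

$$V=\tfrac14-k^2+\frac{(2-s)k-s\ell/2}{\epsilon}.$$

It yields $\lambda\ge\inf DV$, for any $k$ if $s<2$ and for $k=0$ if $s=2$. For $s<2$ and $k>0$, take the trial function $\varphi=\epsilon e^{-k\epsilon}/\sinh(\epsilon/2)$, cut off at large energies. It satisfies $\varphi'+r\varphi=0$ and gives $\lambda\le\langle DV\rangle$, where the average has the weight $\epsilon^{2-s}e^{-2k\epsilon}/D$.

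For atoms in a box with constant $D$, the tangent at $\epsilon=8$ shows that $\ell\le0.51+0.031\,\epsilon$. The choice $k=0.085$ then gives $V>0.235$. In the other direction, $\ell>1-2/\epsilon$ gives $\langle V\rangle<\frac14-\frac k3+\frac{11}3k^2$, which equals $8/33$ at $k=1/22$. In physical units,

$$4.12\,D/v^2<\tau_{\rm eq}<4.26\,D/v^2 .\tag{20}$$

For the KQ model, $k^2=5/24$ gives $DV=3k+(\epsilon/6-\ell)/2\ge\sqrt{15/8}$. For $k=1/2$ one has $DV=(3-\ell)/2$ and $\ell=1+2n_0-2/\epsilon$, with $\langle n_0\rangle=\zeta(3/2)-1$ and $\langle1/\epsilon\rangle=2$. Hence

$$1.369<\sqrt{15/8}\le\lambda\le4-\zeta(3/2)<1.388 .\tag{21}$$

For elastically scattering gluons, with $s=2$ and constant $D$, the choice $k=0$ gives $V\ge1/12$. Thus $\tau_{\rm eq}\le12D/v^2$.

Equation (20) is the time constant of the final approach in the number-conserving model. It differs in meaning from the formation time fitted to potassium data in ref. [3], and no new fit is attempted here. All results assume a fixed temperature $T=-D/v$, so that the energy of the gas is not conserved. Extending them to a temperature determined by energy conservation, and comparing the resulting condensate growth with the data of ref. [2], remain open tasks.

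## References

[1] R. Baier, A. H. Mueller, D. Schiff and D. T. Son, Phys. Lett. B **502**, 51 (2001).

[2] J. A. P. Glidden *et al.*, Nat. Phys. **17**, 457 (2021).

[3] G. Wolschin, EPL **140**, 40002 (2022), arXiv:2211.05498.

[4] G. Wolschin, Phys. Rev. Lett. **48**, 1004 (1982); Physica A **499**, 1 (2018).

[5] T. Bartsch and G. Wolschin, Ann. Phys. **400**, 21 (2019).

[6] N. Rasch and G. Wolschin, arXiv:1912.10851.

[7] E. Hopf, Commun. Pure Appl. Math. **3**, 201 (1950); J. D. Cole, Q. Appl. Math. **9**, 225 (1951).

[8] M. Larsson and G. Wolschin, Phys. Rev. A **110**, 023305 (2024).

[9] S. V. Lukyanov, arXiv:2607.17837.

[10] J. A. Cañizo, J. A. Carrillo, P. Laurençot and J. Rosado, arXiv:1506.00256.

[11] I. Corwin and L.-C. Tsai, *SPDE limit of weakly inhomogeneous ASEP*, Electron. J. Probab. **25** (2020).

[12] G. Kaniadakis and P. Quarati, Phys. Rev. E **49**, 5103 (1994).

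[13] J. Sopik, C. Sire and P.-H. Chavanis, Phys. Rev. E **74**, 011112 (2006).

[14] J. A. Carrillo, K. Hopf and M.-T. Wolfram, arXiv:1902.06266.

[15] G. Toscani, Commun. Partial Differ. Equ. **37**, 77 (2012).

[16] K. Hopf, arXiv:2107.08531.

[17] A. Arnold, M. Pirner and G. Toshpulatov, arXiv:2601.17594.

[18] G. W. Bluman, SIAM J. Appl. Math. **39**, 238 (1980).

[19] J. A. Carrillo, K. Hopf and J. L. Rodrigo, arXiv:1901.11098.

[20] B. Muckenhoupt, Stud. Math. **44**, 31 (1972).

[21] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, Providence, 1968), Ch. V.
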